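\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\vol}{{\rm vol}}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{exam}{Example}

\begin{document}
\title{On convex bodies with axially symmetric sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study convex bodies in $\R^n$, $n\geq 4$, all of whose hyperplane sections admit an affine reflection in a line. We show that these are precisely the bodies that are invariant under $SO(p)\times SO(q)$, $p+q=n$, in suitable affine coordinates. No smoothness or strict convexity is assumed. We deduce the classification for orthogonal reflections. This solves the higher--dimensional Bezdek problem for axes of symmetry, and the answer is larger than the expected one, which consists of ellipsoids and bodies of revolution. We show that the expected answer is correct for sections of dimension $d$ with $3\leq d\leq n-2$.
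\end{abstract}

\section{Introduction}

In \cite{ACJM}, Alfonseca, Cordier, Jer\'onimo--Castro and Morales--Amaya proposed higher--dimensional versions of a conjecture of K.~Bezdek from 1999. The conjecture says that a convex body in $\R^3$ whose plane sections all have an axis of symmetry is an ellipsoid or a body of revolution. The version that keeps the literal meaning of the word axis concerns bodies in $\R^n$ each of whose hyperplane sections is preserved by the reflection in a line. Alfonseca and Zawalski ask whether the same conclusion holds there, for orthogonal and for affine reflections, and even if only the sections through one non--central point are used. Their question and its history are in \cite[Section 3.2]{AZ}.

The known results use the sections through one point, but they prescribe the position of the axes. In \cite{ACJM}, the body is strictly convex and centrally symmetric, and the axes pass through a given non--central point. In \cite{AZ}, the axes pass through a given point and the reversed subspaces are parallel to a given hyperplane. In both cases one obtains only ellipsoids and bodies of revolution.

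In this paper, we use all sections and assume nothing about the axes or the boundary. Our method comes from the work of Gregorovi\v c and Zalabov\'a on CR geometries with a symmetry at each point that acts as $-$id on a hyperplane. They show that non--flatness makes the symmetry unique, that unique symmetries vary smoothly, and that the derivative of this system of symmetries produces a transitive group \cite[Propositions 1 and 2]{GZ}; see also \cite{L}. A reflection of a section in a line also acts as $-$id on a hyperplane, and central symmetry of the section takes the place of flatness, see Lemma \ref{rigid} and Propositions \ref{system} and \ref{transvections}.

There is one essential difference. A symmetry of a section is not given as a transformation of the body, and we have to extend it. This is done in Lemma \ref{key} and Proposition \ref{extension}. The idea of differentiating affine equivalences of sections to obtain quadratic vector fields tangent to a section was used by Ivanov, Mamaev and Nordskova for Banach's problem \cite{IMN}.

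We prove in Theorem \ref{main} that for $n\geq 4$, all hyperplane sections admit an affine reflection in a line if and only if the body is invariant under $SO(p)\times SO(q)$ in some affine coordinates, where $p+q=n$ and $1\leq p\leq q$. The case $p=1$ gives bodies of revolution, and the cases $p\geq 2$ contradict the expected answer. Theorem \ref{orthogonal} is the classification for orthogonal reflections. Theorem \ref{codimension} shows that the additional bodies disappear for sections of dimension $d$ with $3\leq d\leq n-2$. We do not treat two--dimensional sections.

Finally, we give examples. They answer the question of \cite{AZ} in the negative also for reflections in $k$--dimensional subspaces, for all $1\leq k\leq n-3$, and they show that compactness of the body is needed.

\section{Sections of convex bodies}

\subsection{Convex bodies and affine vector fields}

Throughout, $K\subset\R^n$ is a convex body and $n\geq 4$. A point of $\partial K$ is \emph{regular} if it lies in only one supporting hyperplane. Almost all points of $\partial K$ are regular, and the unit normal is continuous on the set of regular points \cite[Section 2.2]{Sch}.

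An affine vector field $X$ is \emph{tangent} to $K$ on an open set $U$ if it is orthogonal to the normal almost everywhere on $\partial K\cap U$. Equivalently, $X$ annihilates the indicator function of $K$ on $U$ in the sense of distributions, i.e., its local flow in $U$ preserves $K$. For a compact set $F\subset K$, the affine fields tangent to $K$ on some neighbourhood of $F$ form a Lie algebra $\fs(F)$.

Let $\cP$ be the manifold of hyperplanes meeting the interior of $K$. For $H\in\cP$ we put $K_H=K\cap H$ and $\partial K_H=\partial K\cap H$. The section depends continuously on $H$, and $\fs(K_H)\subset\fs(K_{H'})$ for all $H'$ near $H$. Let $\cC\subset\cP$ be the closed set of hyperplanes with centrally symmetric sections. If $\cC=\cP$, then $K$ is an ellipsoid. This is Brunn's theorem, a special case of the false centre theorem \cite{APR}; see \cite[Section 3.1]{AZ}.

\subsection{Variations of sections}

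Given $H\in\cP$, we use affine coordinates $(w,z)\in W\times\R$, $W=\R^{n-1}$, with $H=\{z=0\}$. Nearby hyperplanes are the graphs of small affine functions $\ell(w)=a\cdot w+c$. We represent their sections by
$$C_\ell=\{w\in W:(w,\ell(w))\in K\},\qquad C=C_0 .$$
The radial function of $C_\ell$ about an interior point of $C$ is Lipschitz in $\ell$, uniformly in the direction. Hence all moments of $C_\ell$ are locally Lipschitz in $\ell$.

Let $\nu$ be the outer unit normal of $C$. At a regular point of $\partial K$ in $H$, we write the outer normal of $K$ as a multiple of $(\nu,-s)$. The function $s$ is bounded. By the coarea formula, for almost every $H$ it is defined almost everywhere on $\partial C$.

\begin{lemma}\label{variation}
The following claims hold for almost every $H\in\cP$.
\begin{enumerate}
\item For each polynomial $f$, the function $\ell\mapsto\int_{C_\ell}f$ is differentiable at $0$, with differential $\ell\mapsto\int_{\partial C}f\ell s$.
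\item If $\int_{\partial C}s=0$, then $\fs(K_H)$ contains a constant field $(e,1)$. In particular, $s=\nu\cdot e$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the direction of a regular point, the radial function is differentiable at $\ell=0$, and the boundary moves with normal velocity $\ell s$. Dominated convergence gives (1).

By the Brunn--Minkowski theorem, $\vol(C_c)^{1/(n-1)}$ is a concave function of the constant $c$. So if $\int s=0$, then $H$ lies in the interval of maximal sections of its parallel family. The endpoints of these intervals form a null set in $\cP$. Over the interior of such an interval, $K$ is a cylinder by the equality case of the same theorem.
\end{proof}

\begin{lemma}\label{central}
For almost every $H$ in the interior of $\cC$, either $K_H$ is an ellipsoid or $\fs(K_H)$ contains a non--zero constant field.
\end{lemma}
\begin{proof}
Let $o(\ell)$ be the centre of $C_\ell$, with $o(0)=0$. The odd moments of $C_\ell-o(\ell)$ vanish. By Lemma \ref{variation}, the function $\ell s-\nu\cdot do(\ell)$ is therefore even on $\partial C$. Taking linear $\ell$, we get $s_0w=A\nu$, where $s_0$ is the even part of $s$ and $A$ is a constant matrix.

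If $A$ is singular, then $s_0=0$ almost everywhere and Lemma \ref{variation}(2) applies. Otherwise, $A$ is symmetric because $\int s_0ww^T=\vol(C)A$, and $\nu=s_0A^{-1}w$. Thus $w\cdot A^{-1}w$ is a non--zero constant on $\partial C$, and $C$ is an ellipsoid.
\end{proof}

\section{Symmetries of sections}

\subsection{Definition of symmetries}

\begin{defn}
A \emph{symmetry} of a convex body in an affine space is an affine involution that preserves the body and whose fixed set is a line, called the \emph{axis}. We say that $K$ has \emph{symmetric sections} if $K_H$ has a symmetry for each $H\in\cP$.
\end{defn}

Functions and vector fields are called \emph{even} or \emph{odd} with respect to an involution if it multiplies them by $1$ or $-1$. Odd affine fields are divergence--free.

A \emph{model group} is a group $G=SO(p)\times SO(q)$, $p+q=n$, $1\leq p\leq q$, acting in the standard way in some affine coordinates $v=(v',v'')\in\R^p\times\R^q$. Its orbits are the level sets of $(r,\rho)$, where $\rho=|v''|$, and where $r=|v'|$ for $p\geq2$ and $r=v'$ for $p=1$. For $p=1$, the invariant bodies are the \emph{affine bodies of revolution}.

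Let $H$ have the normal $u'+u''$, with $u'\in\R^p$ and $u''\in\R^q$. Choose lines $L'\subset\R^p$ and $L''\subset\R^q$ containing $u'$ and $u''$. The orthogonal reflection in the plane $L'\oplus L''$ preserves $H$ and all orbits of $G$. We call its restriction to $H$ a \emph{standard symmetry}. It is unique if $u'\neq0\neq u''$, and then we call $H$ \emph{oblique}.

\begin{lemma}\label{model}
Let $G$ be a model group.
\begin{enumerate}
\item Every $G$--invariant convex body has symmetric sections.
\item A connected group of affine maps that contains $G$ and has orbits of dimension at most $n-2$ equals $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
The standard symmetries give (1). In (2), the generic orbits of $G$ are compact and open in the orbits of the larger group, so they coincide with them. Thus the larger group preserves $r$ and $\rho$.
\end{proof}

\subsection{Lipschitz systems of symmetries}

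From now until the end of Section \ref{groups}, we assume that $K$ has symmetric sections.

\begin{lemma}\label{rigid}
Let $g$ be a symmetry of a convex body $C$ that is not centrally symmetric. Then no non--zero odd affine field is tangent to $C$.
\end{lemma}
\begin{proof}
Choose coordinates in which all affine automorphisms of $C$ are orthogonal. A non--zero odd tangent field then generates the rotations of a plane containing the axis. So $C$ is invariant under the whole orthogonal group of this plane, and in particular under the mirror reflection that reverses the axis. The composition of this reflection with $g$ is $-$id, a contradiction.
\end{proof}

\begin{prop}\label{system}
For $H\notin\cC$, the number $N(H)$ of symmetries of $K_H$ is finite, and $N$ is upper semicontinuous on $\cP\setminus\cC$. Hence the set $\cU$ on which $N$ is locally constant is open and dense in $\cP\setminus\cC$.

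If $H\in\cU$ and $g$ is a symmetry of $C$, then $C_\ell$ has exactly one symmetry $g_\ell$ near $g$ for each small $\ell$, and $g_\ell$ is Lipschitz in $\ell$.
\end{prop}
\begin{proof}
The affine involutions of $W$ with a line of fixed points form a manifold. Its tangent space at $g$ consists of the maps $Y\circ g$ with $Y$ odd. For a polynomial $f$ and such an involution $h$, put
$$F_f(\ell,h)=\int_{C_\ell}(f\circ h-f).$$
This is a combination of moments of $C_\ell$ with coefficients smooth in $h$, and it vanishes if $h$ preserves $C_\ell$. Its derivative at $(0,g)$ along $Y\circ g$ is $\int_{\partial C}f\,\nu\cdot Y$.

By Lemma \ref{rigid}, finitely many polynomials give a map $F(0,\cdot)$ that is an immersion at $g$. So for symmetries $h$ of $C_\ell$ and $h'$ of $C_{\ell'}$ near $g$, we have
$$|h-h'|\leq L|F(\ell,h)-F(\ell,h')|=L|F(\ell',h')-F(\ell,h')|\leq L'|\ell-\ell'|.$$
The symmetries of the bodies $C_\ell$ form a bounded set and accumulate, as $\ell\to0$, only at symmetries of $C$. All claims follow.
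\end{proof}

\subsection{Derivatives of systems of symmetries}

\begin{lemma}\label{key}
Let $g_\ell$ be a system from Proposition \ref{system}. For almost every $\ell$ there is a vector $e\in W$ with the following property. For each $g_\ell$--invariant affine function $m$, the derivative of the system at $\ell$ in the direction $m$ is the map $w\mapsto 2m(w)e$.
\end{lemma}
\begin{proof}
Write $w=(x,y)\in\R\times\R^{n-2}$. Choose affine maps $\Phi_\ell$, Lipschitz in $\ell$, such that $\hat C_\ell=\Phi_\ell^{-1}C_\ell$ has centroid $0$ and unit covariance matrix, and such that $\Phi_\ell^{-1}g_\ell\Phi_\ell$ is $g(x,y)=(x,-y)$.

We work at a point where $\Phi$ is differentiable and Lemma \ref{variation} holds. After a change of coordinates, this point is $\ell=0$ and $\Phi_0={\rm id}$. Let $\Omega_\ell$ be the derivative of $\Phi$ in the direction $\ell$, an affine field on $W$. Then the differential of $\int_{\hat C_\ell}f$ is $\int_{\partial C}f(\ell s-\nu\cdot\Omega_\ell)$. The odd moments of $\hat C_\ell$ vanish, so
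\begin{equation}\label{even}
\ell s-\nu\cdot\Omega_\ell\quad\text{is even for every affine function }\ell .
\end{equation}
A Lipschitz function has zero differential almost everywhere on its zero set. We apply this to a countable basis of the polynomials with zero average over $O(n-2)$, acting on $y$. After discarding a null set, we may thus assume the following: \emph{if $C$ is $O(n-2)$--invariant, then so are all the functions in \eqref{even}.}

\smallskip\noindent
(1) \emph{The equations.} Let $s=s_0+s_1$ be the decomposition into even and odd parts, and write $\nu=(\nu_x,\nu_y)$. Let
$$Y=(\gamma\cdot y,\ \alpha+x\beta),\qquad Y'=(\gamma'\cdot y,\ \alpha'+x\beta')$$
be the odd parts of $\Omega_1$ and $\Omega_x$. By \eqref{even}, $s_1=\nu\cdot Y$ and $xs_1=\nu\cdot Y'$. It suffices to prove that
\begin{equation}\label{goal}
s_1=\nu\cdot e\quad\text{for a constant vector }e\in\{0\}\times\R^{n-2}.
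\end{equation}
Indeed, Lemma \ref{rigid} then gives $Y=e$ and $Y'=xe$, and the derivative of $g_\ell=\Phi_\ell g\Phi_\ell^{-1}$ is twice the odd part of $\Omega_\ell$, composed with $g$. If $\int s=0$, then \eqref{goal} follows from Lemma \ref{variation}(2). So we assume $\int s\neq0$.

Put $\phi(x)=x\gamma-\gamma'$ and $\psi(x)=x(\alpha+x\beta)-\alpha'-x\beta'$. The quadratic field $xY-Y'$ is tangent to $\partial C$, i.e.,
\begin{equation}\label{one}
\nu_x\,\phi(x)\cdot y+\psi(x)\cdot\nu_y=0 .
\end{equation}
Applying \eqref{even} to the linear functions of $y$, we get
\begin{equation}\label{two}
s_0\,y=A(x)\nu_y+\nu_xBy,
\end{equation}
where $A(x)$ is a square matrix affine in $x$ and $B$ is a constant matrix.

Let $[x_-,x_+]$ be the range of $x$ on $C$. For $x_-<x<x_+$, the slices $D_x=\{y:(x,y)\in C\}$ are convex bodies symmetric about $0$. The boundary of $C$ consists of the lateral part, formed by the sets $\partial D_x$, and of two bases, which may have measure zero. For almost every $x$, the equations \eqref{one} and \eqref{two} hold almost everywhere on $\partial D_x$. There $\nu_y$ is a non--zero outer normal of $D_x$, and $\nu_x/|\nu_y|$ is bounded.

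If $\phi\equiv0$, then \eqref{one} gives $\psi\equiv0$, because the normals of $D_x$ span $\R^{n-2}$. Then $\gamma=\beta=0$ and \eqref{goal} holds. So assume $\phi\not\equiv0$. Then also $\psi\not\equiv0$. Otherwise $\nu_x=0$ on the lateral part, so $C$ is a cylinder, and \eqref{one} on its bases gives $\phi(x_\pm)=0$. From now on we use only slices with $\phi(x)\neq0\neq\psi(x)$.

Let $M(x)$ be the matrix $A(x)$ with the row $\psi(x)^T$ appended. An element $(\mu,\kappa)$ of its left kernel is determined by $\mu$. By \eqref{one} and \eqref{two}, it satisfies on $\partial D_x$
\begin{equation}\label{three}
s_0\,\mu\cdot y=\nu_x\,\mu^*\cdot y,\qquad\text{where }\mu^*=B^T\mu+\kappa\phi(x).
\end{equation}

\smallskip\noindent
(2) \emph{The matrix $M(x)$ has rank $n-2$ for all but finitely many $x$.} Otherwise its rank is smaller for all $x$. Then there is a polynomial vector $\eta(x)$ without real zeros such that $\eta(x)^TA(x)=0$.

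On a slice, the left kernel contains $(\eta,0)$ and an independent element $(\mu,\kappa)$. By \eqref{one}, $\nu_x\neq0$ on a subset of $\partial D_x$ of positive measure. There \eqref{three} gives
$$(\eta\cdot y)(\mu^*\cdot y)=(\mu\cdot y)(B^T\eta\cdot y).$$
This identity is homogeneous, so it holds for all $y$. Hence $\eta(x)$ is an eigenvector of $B^T$.

One eigenvalue $\lambda$ occurs for infinitely many $x$, so $B^T\eta(x)=\lambda\eta(x)$ for all $x$. Now \eqref{two} gives $(s_0-\lambda\nu_x)\,\eta(x)\cdot y=0$ almost everywhere on $\partial C$, including the bases. Thus $s_0=\lambda\nu_x$ and $\int s=0$, a contradiction.

\smallskip\noindent
(3) \emph{The body $C$ is $O(n-2)$--invariant.} Fix a slice on which $M(x)$ has rank $n-2$. Its left kernel gives \eqref{three} with $\mu\neq0$. A left inverse of $M(x)$ gives $\nu_y=s_0N_1y+\nu_xN_2y$ with constant matrices $N_1,N_2$. Therefore
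$$(\mu\cdot y)\nu_y=\nu_x\Theta(y),\qquad\text{where }\Theta(y)=(\mu^*\cdot y)N_1y+(\mu\cdot y)N_2y .$$
So the quadratic map $\Theta$ is non--zero and normal to $\partial D_x$ almost everywhere. Since $0$ is an interior point of $D_x$, there is $\varepsilon>0$ such that
\begin{equation}\label{angle}
|\Theta(y)\cdot y|\geq\varepsilon|\Theta(y)||y|\quad\text{for all }y .
\end{equation}
The cubic form $\Theta(y)\cdot y$ has an irreducible real factor of odd degree. This factor changes sign, so it divides every polynomial that vanishes on its real zero set \cite[Theorem 4.5.1]{BCR}. By \eqref{angle}, it divides $\Theta$, and hence it is linear. Thus $\nu_y$ is parallel to $Qy$ for a matrix $Q$. This matrix is invertible because the normals span $\R^{n-2}$. By \eqref{angle}, $y\cdot Qy\neq0$ for $y\neq0$.

The norm $\|\cdot\|_x$ with unit ball $D_x$ now satisfies $\nabla\log\|y\|_x=Qy/(y\cdot Qy)$. Integration over circles centred at $0$ shows that the skew part of $Q$ vanishes. So $D_x$ is an ellipsoid, and $y\cdot Qy$ is constant on its boundary. On $\partial D_x$, the equation \eqref{one} gives
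$$\partial_x\log\|y\|_x=\frac{\nu_x}{\nu_y\cdot y}=-\frac{\psi(x)\cdot Qy}{(\phi(x)\cdot y)(y\cdot Qy)} .$$
This function is bounded, so the two linear forms are proportional and the function does not depend on $y$. This holds for almost every $x$. Therefore all slices are homothetic ellipsoids. They are balls because the covariance matrix of $C$ is the unit matrix.

\smallskip\noindent
(4) \emph{Proof of \eqref{goal}.} On the lateral part, multiply $\nu$ and $s$ by a positive function of $x$ so that $\nu=(\sigma(x),y)$. Then $s_1=y\cdot b(x)$, where $b(x)=\sigma(x)\gamma+\alpha+x\beta$.

Take $\ell=\eta\cdot y$ with $\eta\neq0$, and let $(k(x),Ey)$ be the even part of $\Omega_\ell$. The function \eqref{even} equals
$$(\eta\cdot y)(b(x)\cdot y)-y\cdot Ey-\sigma(x)k(x),$$
and it is constant on the sphere $\partial D_x$. For two values $x_1,x_2$, the product $(\eta\cdot y)\big((b(x_1)-b(x_2))\cdot y\big)$ is therefore a multiple of $|y|^2$. Since $n-2\geq2$, the function $b$ is constant almost everywhere. So \eqref{goal} holds on the lateral part with $e=(0,b)$.

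On a base of positive measure, we have $\nu=(\pm1,0)$ and $s_1=\pm\gamma\cdot y$. Invariance of \eqref{even} says that $(\eta\cdot y)(\gamma\cdot y)$ is radial there. Hence $\gamma=0$, and \eqref{goal} holds on the base too.
\end{proof}

\begin{prop}\label{extension}
Let $g_\ell=g_{a,c}$, $\ell=a\cdot w+c$, be a system from Proposition \ref{system}. There are $\varepsilon>0$ and a Lipschitz family of affine involutions $S_a$ of $\R^n$, $|a|<\varepsilon$, such that for $|c|<\varepsilon$, the map $S_a$ preserves the graph of $\ell$ and induces $g_\ell$ on it.
\end{prop}
\begin{proof}
Lemma \ref{key} for $m=1$ says that $\partial_cg_{a,c}$ is almost everywhere a constant map $2e(a,c)$. So $g_{a,c}(w)=L_aw+t(a,c)$, where $L_a$ does not depend on $c$ and $\partial_ct=2e$.

Let $\xi\neq0$ be a linear form with $\xi\circ L_a=\xi$. It is $g_{a,c}$--invariant because $L_at=-t$. Lemma \ref{key} for $m=\xi$ says that the derivative of $L_a$ in the direction $\xi$ is $2e\otimes\xi$. Thus $e(a,c)$ does not depend on $c$, up to a null set. By continuity, $t(a,c)=t_0(a)+ct_1(a)$ with Lipschitz maps $t_0,t_1$. Put
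$$S_a(w,z)=(g_{a,c}(w),\ a\cdot g_{a,c}(w)+c),\qquad\text{where }c=z-a\cdot w .$$
This map is affine and has the required properties.
\end{proof}

\section{Groups generated by symmetries}\label{groups}

\subsection{Transvections}

Let $\tilde\cU$ be the set of pairs $(H,S)$, where $H\in\cU$ and $S$ is an affine involution of $\R^n$ that induces a symmetry on every section parallel and sufficiently close to $K_H$. By Propositions \ref{system} and \ref{extension}, $\tilde\cU\to\cU$ is a covering with $N(H)$ points over $H$. For each pair there are coordinates in which $H=\{z=0\}$ and $S(x,y,z)=(x,-y,z)$.

Let $\fm=\fm(H,S)$ be the space of $S$--odd fields in $\fs(K_H)$. Then $[[\fm,\fm],\fm]\subset\fm$, so $\fg(H,S)=\fm+[\fm,\fm]$ is a Lie subalgebra of $\fs(K_H)$. We denote the corresponding connected group by $G(H,S)$.

\begin{prop}\label{transvections}
The following claims hold.
\begin{enumerate}
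\item Taking the $z$--component is an isomorphism from $\fm(H,S)$ onto the space of linear forms in $y$.
\item The Lie algebra $\fg(H,S)$ is locally constant on $\tilde\cU$.
\end{enumerate}
\end{prop}
\begin{proof}
The $z$--component of an odd field is a linear form in $y$. If it vanishes, then the field is tangent to the sections $z=c$ for small $c$, and it is zero by Lemma \ref{rigid}. This proves injectivity.

Consider the family $S_a$ with $S_0=S$. If $v\in\partial K$ lies in a fixed thin slab around $H$, then $S_{a'}S_av\in\partial K$ for small $a$ and for $a'$ near $a$. So wherever the family is differentiable, $(dS_a)S_a^{-1}$ has values in $\fs(K_H)$. Since the family is Lipschitz, we get $S_aS=\exp(2X_a)$ for small $a$, with $X_a\in\fs(K_H)$ and $X_a=O(|a|)$. Conjugation by $S$ inverts $S_aS$, so $X_a\in\fm$ and
$$S_a=\exp(X_a)\,S\exp(-X_a).$$
Take $a\cdot w=t\eta\cdot y$. The function $z-t\eta\cdot y$ is $S_a$--invariant, so its composition with $\exp(X_a)$ does not depend on $y$. Hence the $z$--component of $X_a$ is $t\eta\cdot y+O(t^2)$. This proves (1).

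A pair near $(H,S)$ has the form $(H',S_a)$. The space $\Ad(\exp X_a)\fm$ is $S_a$--odd and lies in $\fg(H,S)\subset\fs(K_{H'})$. By (1), it equals $\fm(H',S_a)$. It generates $\fg(H,S)$, which proves (2).
\end{proof}

The next Lemma is related to the classification of symmetric submanifolds of Euclidean space \cite{F}. We give a direct proof.

\begin{lemma}\label{algebra}
Suppose that $G(H,S)$ is relatively compact. Then in suitable affine coordinates, either it acts transitively on the spheres centred at $0$, or it is a model group and $S|_H$ is a standard symmetry.
\end{lemma}
\begin{proof}
The involution $S$ normalizes $G(H,S)$, so we may assume that both are orthogonal. Let $\Pi$ be the fixed plane of $S$, and put $E=\Pi^\perp$. Choose an orthonormal basis $u,\bar u$ of $\Pi$ with $u$ normal to $H$. Write $v\wedge e$ for the map $w\mapsto(v\cdot w)e-(e\cdot w)v$. By Proposition \ref{transvections}(1), there is a linear map $T:E\to E$ such that $\fm$ consists of the fields
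$$X_e=u\wedge e+\bar u\wedge Te,\qquad e\in E .$$
We have $X_eu=e$ and $[X_e,X_f]u=(Tf\cdot e-Te\cdot f)\bar u$. If $T$ is not symmetric, then the orbit of $u$ is open in the sphere. As the action is isometric, it is the whole sphere.

If $T$ is symmetric, take an orthonormal eigenbasis $e_i$. Then $\fm$ is spanned by fields $X_i=v_i\wedge e_i$ with unit vectors $v_i\in\Pi$.  For $i\neq j$, we compute
$$[[X_i,X_j],X_i]=(v_i\cdot v_j)\,v_i\wedge e_j .$$
This lies in $\fm$ only if $v_i$ and $v_j$ are orthogonal or parallel. So there are an orthonormal basis $f',f''$ of $\Pi$ and an orthogonal splitting $E=E'\oplus E''$ such that $\fm=f'\wedge E'+f''\wedge E''$. This space generates $\mathfrak{so}(\R f'\oplus E')\oplus\mathfrak{so}(\R f''\oplus E'')$.
\end{proof}

\subsection{Compactness}

\begin{prop}\label{compact}
Suppose that $K$ is not an ellipsoid. Then there are a model group $G$ and a non--empty open set $\cV_0\subset\cU$ such that the union $\Sigma$ of the sets $\partial K_H$, $H\in\cV_0$, is $G$--invariant. Near each point of $\Sigma$, the body $K$ coincides with a $G$--invariant convex body $K'\subset K$.
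\end{prop}
\begin{proof}
Let $\cU_0\subset\cU$ be the open set on which $N$ attains its minimum over $\cP\setminus\cC$. Whether $H$ lies in $\cU_0$ depends only on the affine type of $K_H$. Let $\cV$ be a connected component of the part of $\tilde\cU$ over $\cU_0$, and let $\cV_0$ be its projection. By Proposition \ref{transvections}, the group $G=G(H,S)$ is the same for all $(H,S)\in\cV$. Fix such a pair. We claim that every $h\in G$ satisfies
\begin{equation}\label{transport}
hK_H=K_{hH}\quad\text{and}\quad(hH,hSh^{-1})\in\cV .
\end{equation}

First let $h_t=\exp(tX)$ with $X\in\fm(H,S)$. If \eqref{transport} holds for $h_t$, then $X\in\fs(K_{h_tH})$, so it holds also for nearby times. Suppose that it holds for $0\leq t<t_1$. The field $X$ is odd, so its flux through $K_H$ vanishes. Hence its flux through $h_tK_H$ vanishes too, and the volume that $h_tH$ cuts off from $K$ is constant. Therefore $h_{t_1}H\in\cP$. By continuity, $K_{h_{t_1}H}=h_{t_1}K_H$, and so $h_{t_1}H\in\cU_0$. The covering property gives \eqref{transport} at $t_1$. Thus \eqref{transport} holds for all $t$.

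If $h$ satisfies \eqref{transport}, then $\Ad(h)X\in\fm(hH,hSh^{-1})$. Applying the previous paragraph to this pair, we get \eqref{transport} for $\exp(\Ad(h)X)h=h\exp X$. The claim follows, because $\exp\fm(H,S)$ generates $G$.

So $G$ preserves $\Sigma$ and the union of the sections $K_H$, $H\in\cV_0$. This union is bounded and has interior points, so $G$ is relatively compact. Let $K'$ be its closed convex hull. If $G$ were transitive on spheres, then $\partial K$ would contain a sphere and $K$ would be an ellipsoid. So $G$ is a model group by Lemma \ref{algebra}.
\end{proof}

\subsection{The classification}

We keep the notation of Proposition \ref{compact}, use the coordinates $(v',v'')$ of $G$, and denote the Lie algebra of $G$ by $\fg$. We call a point of $\Sigma$ \emph{quadric} if a non--constant $G$--invariant polynomial of degree at most two vanishes on a neighbourhood of it in $\partial K$.

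\begin{lemma}\label{nonquadric}
The following claims hold.
\begin{enumerate}
\item For each $H\in\cV_0$, the set $\partial K_H$ contains a point that is not quadric.
\item If $v_0\in\Sigma$ is not quadric, then every divergence--free field in $\fs(\{v_0\})$ lies in $\fg$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that all points of $\partial K_H$ are quadric. A reducible invariant polynomial of degree two defines at most two parallel hyperplanes, so we may take the polynomials irreducible. They are then locally unique up to a factor. By connectedness, one of them vanishes near $\partial K_H$ in $\partial K$, and it does not vanish identically on $H$. So $\partial K_H$ lies in a quadric of $H$ and $K_H$ is an ellipsoid. This contradicts $H\notin\cC$ and proves (1).

Near the orbit $Gv_0$, the boundary consists of the points $(r\theta,\rho\omega)$, where $\theta$ and $\omega$ are unit vectors ($\theta=1$ if $p=1$) and $(r,\rho)$ runs along a small arc of the profile of $K'$. Where $\rho>0$, the profile consists of the graph of a concave function of $r$ and of vertical segments. Let $(\alpha,\beta)$ be the normal of the arc. Since $v_0$ is not quadric, neither $\alpha$ nor $\beta$ vanishes almost everywhere.

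Let $X=(Pv'+Qv''+e',\ Rv'+Tv''+e'')$ lie in $\fs(\{v_0\})$. At almost every point of the arc,
$$\alpha\,\theta\cdot(rP\theta+\rho Q\omega+e')+\beta\,\omega\cdot(rR\theta+\rho T\omega+e'')=0 .$$
This holds for an open set of $(\theta,\omega)$, and hence for all of them by analyticity. If $p\geq2$, separating the parities in $\theta$ and $\omega$ gives $e'=e''=0$. For every $p$, the part that is odd in $\omega$ says that
$$(\omega\cdot R\theta)\,r^2+2(\omega\cdot e'')\,r-(\theta\cdot Q\omega)\,\rho^2$$
is constant along the arc. As $v_0$ is not quadric, $Q$, $R$ and $e''$ vanish.

The remaining part shows that $\pi=\theta\cdot P\theta$ and $\tau=\omega\cdot T\omega$ are constants, and that $\alpha(\pi r+e')+\beta\tau\rho=0$. If $X$ is divergence--free, then $p\pi+q\tau=0$. Suppose that $\tau\neq0$, and put $r_1=-e'/\pi$. Then $|r-r_1|^p\rho^q$ is constant along the arc. The value zero would make $v_0$ quadric, and a positive value would make $\rho$ a strictly convex function of $r$. So $\tau=\pi=0$, and then $e'=0$. Thus $X\in\fg$.
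\end{proof}

\begin{lemma}\label{slice}
Suppose that $v_0\in\Sigma$ is not quadric, and that an oblique hyperplane $H$ strictly separates two points of $Gv_0$. Then $K_H$ is not an ellipsoid. If $p\geq2$, then even some slice of $K_H$ that meets its interior and is orthogonal to the standard axis is not an ellipsoid.
\end{lemma}
\begin{proof}
Let $x$ be a coordinate on the standard axis, and let $y'\in\R^p$ and $y''\in\R^q$ be the components orthogonal to $u'$ and $u''$. On $H$ we have
$$r^2=t'(x)^2+|y'|^2,\qquad\rho^2=t''(x)^2+|y''|^2,$$
where $t',t''$ are non--constant affine functions. For $p=1$, there is no $y'$ and $r=t'(x)$.

Let $p=1$, and suppose that $K_H$ is an ellipsoid. The open part $\Sigma\cap H$ of its boundary is $O(n-2)$--invariant, so the ellipsoid is invariant too. Hence $|y''|^2$ is a quadratic polynomial in $x$ on its boundary. All orbits near $Gv_0$ meet $H$. So $\rho^2$ is a quadratic polynomial in $r$ near $v_0$ on $\partial K$, a contradiction.

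Let $p\geq2$. The hyperplane $H$ meets the relative interior of the convex hull of $Gv_0$, which is a product of two balls. By the standard symmetry, it does so at a point $x_0$ of the axis. This point is interior to $K'$, and the slice $x=x_0$ meets all orbits near $Gv_0$. If the slice is an ellipsoid, then as above it is $O(p-1)\times O(q-1)$--invariant. So its boundary has an equation $\kappa'|y'|^2+\kappa''|y''|^2=1$. Then $\kappa'r^2+\kappa''\rho^2$ is constant near $v_0$ on $\partial K$, a contradiction.
\end{proof}

\begin{thm}\label{main}
A convex body $K\subset\R^n$, $n\geq4$, has symmetric sections if and only if it is invariant under a model group $G=SO(p)\times SO(q)$.

If such a body is not an ellipsoid, then $G$ is unique, and there is a non--empty open set $\cW_0$ of oblique hyperplanes with the following properties for $H\in\cW_0$:
\begin{itemize}
\item $K_H$ is not centrally symmetric, and the standard symmetry is its only symmetry;
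\item if $p\geq2$, then $K_H$ is not an affine body of revolution.
\end{itemize}
\end{thm}
\begin{proof}
Lemma \ref{model}(1) gives one implication, and ellipsoids are invariant under model groups. So suppose that $K$ has symmetric sections and is not an ellipsoid. Take $G$ and $\cV_0$ from Proposition \ref{compact}. The group $G$ fixes at most two points of $\partial K$. By Lemma \ref{nonquadric}(1), there is a point $v_0\in\Sigma$ that is neither quadric nor fixed.

Let $\cW\subset\cP$ be the non--empty open set of hyperplanes that strictly separate two points of $Gv_0$. Each $H\in\cW$ meets $Gv_0$. By Lemma \ref{nonquadric}(2), all divergence--free fields in $\fs(K_H)$ lie in $\fg$. In particular, $\fs(K_H)$ contains no non--zero constant field. By Lemmas \ref{central} and \ref{slice}, the set $\cW\cap\cC$ has empty interior. So the oblique hyperplanes in $\cW\cap\cU$ form an open dense subset $\cW_0$ of $\cW$.

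Let $H\in\cW_0$ and $(H,S)\in\tilde\cU$. Odd fields are divergence--free, so $G(H,S)\subset G$. By Lemma \ref{algebra}, $G(H,S)$ is a model group, and it equals $G$ by Lemma \ref{model}(2). Hence $\fg\subset\fs(K_H)$.

Every open subset of $\partial K$ meets a hyperplane of $\cW$, and therefore one of $\cW_0$. So the fields of $\fg$ are tangent to $K$ on a dense open subset of $\partial K$. By continuity of the normal, they are tangent at all regular points. Thus $K$ is $G$--invariant.

The identity component of the affine automorphism group of $K$ is compact. It is not transitive on spheres, so its orbits have dimension at most $n-2$. By Lemma \ref{model}(2), it equals $G$, and this gives uniqueness.

The group $G$ determines the splitting $\R^p\oplus\R^q$. So by Lemma \ref{algebra}, every symmetry of $K_H$, $H\in\cW_0$, is the standard one. If $K_H$ is an affine body of revolution, then the reflection in its axis of revolution is this symmetry, and all slices orthogonal to the axis are ellipsoids. For $p\geq2$, this contradicts Lemma \ref{slice}.
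\end{proof}

\section{Orthogonal symmetries and sections of higher codimension}

We can now answer the question in its original Euclidean form.

\begin{thm}\label{orthogonal}
Let $K$ be a convex body in Euclidean space of dimension $n\geq4$. Every hyperplane section of $K$ is preserved by the orthogonal reflection in some line if and only if $K$ is an ellipsoid or is invariant under a model group consisting of isometries.
\end{thm}
\begin{proof}
Sections of ellipsoids are symmetric about their principal axes. The standard symmetries of an isometric model group are orthogonal.

Conversely, suppose that $K$ has the stated property and is not an ellipsoid. Take $G$ and $\cW_0$ from Theorem \ref{main}. Let $M$ be the matrix of the Euclidean metric in the coordinates of $G$. For $H\in\cW_0$, the standard symmetry must be orthogonal for $M$. It reverses $\{u',u''\}^\perp$, and its axis has the direction $u'/|u'|^2-u''/|u''|^2$. So $M$ maps this vector into the plane spanned by $u'$ and $u''$.

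Rescaling $u'$ slightly, we see that $M$ preserves this plane. Varying $u''$, we see that $u'$ is an eigenvector of $M$. This holds for an open set of $u'$, so $M$ is scalar on $\R^p$. Being symmetric, $M$ preserves $\R^q$, and hence the line of $u''$. So $M$ is scalar on $\R^q$ too, and $G$ consists of isometries.
\end{proof}

\begin{thm}\label{codimension}
Let $3\leq d\leq n-2$. All $d$--dimensional sections of a convex body $K\subset\R^n$ through its interior have a symmetry if and only if $K$ is an affine body of revolution. They all have an orthogonal symmetry if and only if $K$ is an ellipsoid or a Euclidean body of revolution.
\end{thm}
\begin{proof}
Sections of bodies of revolution are bodies of revolution, which gives the easy implications.

Conversely, a body invariant under a model group has a symmetry, namely the reflection in a line of $\R^p$. By Theorem \ref{main} and induction on the dimension, all sections of dimension at least $d+1$ are invariant under model groups. This includes $K$ and its hyperplane sections.

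Suppose that $K$ is not an ellipsoid, and let $H\in\cW_0$. Bodies invariant under a model group with $p\geq2$ are centrally symmetric, so $K_H$ must be an affine body of revolution. By Theorem \ref{main}, the model group of $K$ has $p=1$. In the orthogonal case, the same induction with Theorem \ref{orthogonal} shows that this group consists of isometries.
\end{proof}

\section{Examples}

In \cite[Section 3.2]{AZ}, the following is asked for $0\leq k\leq n-2$. Suppose that all hyperplane sections of $K$ through a point that is not a centre of $K$ admit a reflection in a $k$--dimensional subspace. Must $K$ be an ellipsoid, or be invariant under $O(n-k)$ acting by rotations about a $k$--dimensional subspace? For $k=1$, Theorem \ref{main} shows that every non--ellipsoidal body with $p\geq2$ is a counterexample. There are counterexamples for the other intermediate values of $k$ as well.

\begin{exam}
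Let $1\leq k\leq n-3$, and consider the product
$$K=B^2\times B^{n-k-1}\times[-1,1]^{k-1},$$
where $B^j$ is the unit ball of $\R^j$. For a hyperplane $H$ with normal $(u_1,u_2,u_3)$, choose lines $L_1\ni u_1$ and $L_2\ni u_2$ in the first two factors. The orthogonal reflection in $L_1\oplus L_2\oplus\R^{k-1}$ preserves $K$ and $H$, and its fixed set in $H$ has dimension $k$.

A connected group of affine automorphisms of $K$ fixes the origin and preserves each of the two quadrics and each of the hyperplanes that bound $K$. So it lies in $SO(2)\times SO(n-k-1)$, whose dimension is smaller than that of $SO(n-k)$. Thus the answer is negative in both the orthogonal and the affine setting. \hspace{\fill}$\Diamond$
\end{exam}

The groups $G(H,S)$ are constructed locally, and Proposition \ref{compact} depends on the compactness of $K$. The last example shows that this dependence is real.

\begin{exam}
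Let $Q_1,Q_2$ be positive definite quadratic forms on $\R^{n-2}$, and consider the unbounded convex set
$$\{(y,z_1,z_2):e^{Q_1(y)-z_1}+e^{Q_2(y)-z_2}\leq1\}.$$
It is preserved by $y\mapsto-y$ and by the affine maps
$$y\mapsto y+b,\qquad z_i\mapsto z_i+Q_i(y+b)-Q_i(y).$$
Its bounded hyperplane sections have equations $a_1z_1+a_2z_2+a\cdot y=c$ with $a_1,a_2>0$. A suitable choice of $b$ reduces this to $a=0$, so all bounded sections have a symmetry.

A compact connected group of affine automorphisms preserves the recession cone $\{y=0,\ z_1,z_2\geq0\}$, and therefore fixes two independent vectors. So no model group preserves this set. \hspace{\fill}$\Diamond$
\end{exam}

\end{document}
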